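\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\farey}{\mathscr F}
\newcommand{\li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the error bound for the partial fractions of the restricted partition generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}
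\maketitle

\begin{abstract}
O'Sullivan's asymptotic expansion for the partial fraction coefficients of $1/((1-q)\cdots(1-q^N))$ rests on an exponential bound for a sum of residues over Farey fractions. We prove this bound by enclosing the pole at $q=1$ and the nearest simple poles in a single contour. The argument needs two elementary estimates for the product and no saddle-points. Using one saddle-point, we then lower the exponent from $0.055$ to $0.0341$ and give a short proof of the asymptotic expansion itself.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Put $(q)_N:=(1-q)(1-q^2)\cdots(1-q^N)$ and $e(z):=e^{2\pi i z}$. The coefficient $p_N(n)$ of $q^n$ in $1/(q)_N$ counts the partitions of $n$ having at most $N$ parts. If $\farey_N$ is the set of reduced fractions in $[0,1)$ with denominator at most $N$, then
\begin{equation*}
\frac1{(q)_N}=\sum_{h/k\in\farey_N}\ \sum_{\ell=1}^{\lfloor N/k\rfloor}\frac{C_{hk\ell}(N)}{(q-e(h/k))^\ell}.
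\end{equation*}
Rademacher \cite[p.~302]{Ra} conjectured that each $C_{hk\ell}(N)$ tends to an explicit limit as $N\to\infty$. Computations of Sills and Zeilberger \cite{SZ} pointed instead to exponentially growing oscillations. The conjecture was then disproved by Drmota and Gerhold \cite{DrGe} and, independently, by O'Sullivan \cite{OS1,OS2}.

The growth is governed by the solution $w_0\approx 0.916198-0.182459i$ of
\begin{equation}\label{w0}
\li(w)=2\pi i\log w,
\end{equation}
where the dilogarithm and logarithm take their principal values. For its existence, uniqueness and location see \cite[Sect.~1]{OS3}. Set
\begin{equation}\label{z0}
z_0:=1+\frac{\log(1-w_0)}{2\pi i}\approx 1.18147+0.25553i,\qquad U:=-\log|w_0|\approx 0.068076.
\end{equation}

For $\sigma\in\Z$ and $q=e(z)$, write $Q(z)=Q(z;N,\sigma):=q^\sigma/(q)_N$. O'Sullivan works with the residues
\begin{equation*}
Q_{hk\sigma}(N):=2\pi i\res_{z=h/k}Q(z)=\res_{q=e(h/k)}\frac{q^{\sigma-1}}{(q)_N}.
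\end{equation*}
They determine Rademacher's coefficients, since
\begin{equation}\label{CQ}
C_{hk\ell}(N)=\res_{q=e(h/k)}\frac{(q-e(h/k))^{\ell-1}}{(q)_N}
=\sum_{\sigma=1}^{\ell}\binom{\ell-1}{\sigma-1}(-e(h/k))^{\ell-\sigma}Q_{hk\sigma}(N).
\end{equation}
When $\sigma<N(N+1)/2$, the function $q^{\sigma-1}/(q)_N$ is $O(|q|^{-2})$ at infinity, so its residues add up to zero. With $p_N(n):=0$ for $n<0$, this says
\begin{equation}\label{total}
\sum_{h/k\in\farey_N}Q_{hk\sigma}(N)=-p_N(-\sigma).
\end{equation}
O'Sullivan divides this sum into three parts, indexed by $\farey_{100}$, by
\begin{equation*}
\mathcal A(N):=\bigl\{1/k,\ (k-1)/k\ :\ N/2<k\le N\bigr\},
\end{equation*}
and by the remaining fractions. The second part is expanded asymptotically in \cite{OS1} and oscillates with amplitude of order $e^{UN}/N^2$. The main result of \cite{OS2}, Theorem~1.3 there, is that the third part is $O(e^{0.055N})$. Together these give the asymptotics of the first part.

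\subsection{Main results}

Our main purpose is to give a short proof of the bound for the third part.

\begin{theorem}\label{main}
Let $\sigma\in\Z$, $K\in\Z_{\ge1}$ and $W=13/240$. Then
\begin{equation}\label{maineq}
\sum_{h/k\in\farey_N-(\farey_K\cup\mathcal A(N))}Q_{hk\sigma}(N)=O\bigl(e^{WN}\bigr),
\end{equation}
where the implied constant depends only on $\sigma$ and $K$.
\end{theorem}

Since $13/240<0.055<U$, the case $K=100$ contains \cite[Thm.~1.3]{OS2}. The whole proof is in Sections \ref{sec-size} and \ref{sec-bounds}. A different path of integration, chosen in Section \ref{sec-asy}, gives two further results.

\begin{theorem}\label{sharp}
The bound \eqref{maineq} holds for every $W>U/2\approx0.034038$, with an implied constant depending only on $\sigma$, $K$ and $W$.
\end{theorem}

The number $U/2$ cannot be lowered in general; see Remark \ref{best}.

\begin{theorem}\label{asy}
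Let $\ell,m\in\Z_{\ge1}$. With $c_{\ell,0}=-2z_0e^{-\pi iz_0}(2\pi iz_0)^{\ell-1}$ and further coefficients given by \eqref{coef},
\begin{equation}\label{asyeq}
C_{01\ell}(N)=\Re\left[\frac{w_0^{-N}}{N^{\ell+1}}\sum_{j=0}^{m-1}\frac{c_{\ell,j}}{N^j}\right]+O\left(\frac{|w_0|^{-N}}{N^{\ell+m+1}}\right).
\end{equation}
The same expansion holds for
\begin{equation}\label{avg}
C_{01\ell}(N)+\sum_{0<h/k\in\farey_{100}}\ \sum_{j=1}^{\ell}(e(h/k)-1)^{\ell-j}C_{hkj}(N).
\end{equation}
The implied constants depend only on $\ell$ and $m$.
\end{theorem}

Both statements in Theorem \ref{asy} are due to O'Sullivan. The expansion of \eqref{avg} is \cite[Thm.~1.1]{OS2}, the joint goal of \cite{OS1} and \cite{OS2}. He later combined his methods with those of \cite{DrGe} to prove \eqref{asyeq} and its analog at every root of unity \cite{OS20}. Those expansions do not by themselves give Theorem \ref{main}: inserted into \eqref{total} along with the expansion from \cite{OS1}, they leave an error $O(e^{UN}/N^m)$ for each $m$, with no exponential saving. The only earlier proofs of such a saving that we know are the one in \cite{OS2} and its extension to $\sigma=O(N)$ in \cite{OS18}.

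\subsection{Method of proof}

In \cite{OS2} most terms of \eqref{maineq} are bounded individually, using estimates for products of sines that are uniform in $h$ and $k$. Three families of terms are too large for this. Each is treated by Euler--Maclaurin summation and the saddle-point method, along paths checked by computation.

We use \eqref{total} in the opposite direction. It reduces Theorem \ref{main} to bounding the finitely many $Q_{hk\sigma}(N)$ with $2\le k\le K$, together with the single quantity
\begin{equation}\label{group}
G_\sigma(N):=Q_{01\sigma}(N)+\sum_{h/k\in\mathcal A(N)}Q_{hk\sigma}(N).
\end{equation}
Modulo $1$, the fractions in \eqref{group} are exactly the poles of $Q(z)$ with $|z|<2/N$. So $G_\sigma(N)$ is one contour integral, and it turns out that bounding the integrand in absolute value is enough. Our contours cross the real axis at fractions whose denominators are just above $N$. There $(q)_N$ is nearly a complete cyclotomic product and is bounded below. The expansions of the three families, \cite[Thms.~1.5--1.7]{OS2}, are no longer needed, and we do not reprove them.

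Several ingredients come from earlier work. Drmota and Gerhold \cite{DrGe} applied Cauchy's formula on the scale $1/N$ around $q=1$ and started from the series \eqref{logser} below. O'Sullivan extended their approach to other roots of unity in \cite{OS20}. The form of the function $p(z)$, the identities \eqref{saddle}, and the idea of following the ray from $0$ through $z_0$ are from \cite{OS1,OS2}. The crossing points in Proposition \ref{contour}(i) are the Farey mediants of the circle method. Apart from the existence and approximate value of $w_0$, our proofs assume nothing from these papers.

\subsection{The saddle-point method}

The following standard result is needed only for Theorem \ref{asy}. See \cite[Thm.~7.1, p.~127]{Ol}, and \cite{OS19} for Perron's formula \eqref{perron}. We write $[t^n]$ for the coefficient of $t^n$.

\begin{theorem}\label{sdle}
Let $p$ and $f$ be holomorphic near a simple polygonal path $\mathcal S$ of finite length. Let $z_0$ be an interior point of a segment of $\mathcal S$ with direction $\omega$. Suppose that $p'(z_0)=0$, that $\Re(\omega^2p''(z_0))>0$, and that $\Re p(z)>\Re p(z_0)$ at all other points of $\mathcal S$. Then for each $m\ge1$, as $N\to\infty$,
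\begin{equation*}
\int_{\mathcal S}e^{-Np(z)}f(z)\,dz=e^{-Np(z_0)}\left(\sum_{s=0}^{m-1}\frac{a_s(f)}{N^{s+1/2}}+O\left(\frac1{N^{m+1/2}}\right)\right),
\end{equation*}
where, with the principal value of the power,
\begin{equation}\label{perron}
a_s(f):=\omega\,\Gamma(s+1/2)\,[t^{2s}]\left\{f(z_0+\omega t)\left(\frac{p(z_0+\omega t)-p(z_0)}{t^2}\right)^{-s-1/2}\right\}.
\end{equation}
\end{theorem}

\section{The size of $Q(z)$}\label{sec-size}

Throughout, $z=x+iy$ and $\HH$ is the half-plane $y>0$. The integer $\sigma$ is fixed, and we may assume that $N$ is large.

\subsection{Crossing the real axis}

\begin{lemma}\label{cross}
Put $\lambda:=\pi N(N+1)/2-2\pi\sigma$. If $\theta\in\Q$ has reduced denominator $M>N$, then
\begin{equation*}
|Q(\theta+iy)|\le 2^{M-N}e^{\lambda y}\qquad(y\in\R).
\end{equation*}
\end{lemma}

\begin{proof}
For $r>0$ and $|\xi|=1$ we have $|1-r\xi|^2=(1-r)^2+r|1-\xi|^2\ge r|1-\xi|^2$. Taking $r=e^{-2\pi jy}$ and $\xi=e(j\theta)$ for $1\le j\le N$ gives $|Q(\theta+iy)|\le e^{\lambda y}|Q(\theta)|$. Since $e(\theta)$ is a primitive $M$th root of unity,
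\begin{equation}\label{cyc}
\prod_{j=1}^{M-1}\bigl(1-e(j\theta)\bigr)=M.
\end{equation}
Hence $|Q(\theta)|=M^{-1}\prod_{N<j<M}|1-e(j\theta)|\le2^{M-N}$.
\end{proof}

\subsection{Relating $Q(z)$ to the dilogarithm}

Recall that $\li(w)=\sum_{r\ge1}w^r/r^2$ for $|w|\le1$. For $z\in\HH$ define
\begin{equation*}
p(z):=\frac{\pi^2/6-\li(e(z))}{2\pi iz},\qquad H(z):=-\Re p(z).
\end{equation*}

\begin{lemma}\label{limit}
Fix a reduced fraction $h/k$. Uniformly for $z$ in compact subsets of $\HH$,
\begin{equation*}
\lim_{N\to\infty}\frac1N\log\left|Q\left(\frac hk+\frac z{kN}\right)\right|=\frac{H(z)}k.
\end{equation*}
\end{lemma}

\begin{proof}
Let $q=e(h/k+z/(kN))$. The factor $q^\sigma$ does not affect the limit. Expanding the logarithms and summing over $j$ gives
\begin{equation}\label{logser}
-\frac1N\sum_{j=1}^N\log(1-q^j)=\sum_{r=1}^\infty\frac{1-q^{rN}}{rN(q^{-r}-1)}.
\end{equation}
We have $|q^{-r}-1|\ge|q|^{-r}-1\ge2\pi ry/(kN)$, so the $r$th term has modulus at most $k/(\pi yr^2)$. We may therefore take the limit term by term, uniformly on compact sets. If $k\nmid r$, then $q^{-r}\to e(-rh/k)\ne1$ and the term tends to $0$. If $r=kd$, the term is
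\begin{equation*}
\frac{1-e(dz)}{kdN\,(e(-dz/N)-1)}\longrightarrow-\frac{1-e(dz)}{2\pi iz\,kd^2}.
\end{equation*}
These limits add up to $-p(z)/k$. Now take real parts.
\end{proof}

\subsection{Two paths on which $H$ is small}

The definition of $H$ shows that $H(-\bar z)=H(z)$ and
\begin{equation*}
H(z)=\frac{\pi y}{12|z|^2}+\Re\frac{\li(e(z))}{2\pi iz}.
\end{equation*}
Also $|\li(e(z))|$ is at most $\pi^2/6$, and at most $\sum_{r\ge1}e^{-2\pi ry}=1/(e^{2\pi y}-1)$. Since $2\pi(e^2-1)>40$, we obtain
\begin{alignat}{2}
H(n+iy)&=\frac{y}{2\pi(n^2+y^2)}\left(\frac{\pi^2}6-\li(e^{-2\pi y})\right)\le\frac{\pi y}{12n^2}\qquad&&(n\in\Z_{\ge1},\ y>0),\label{H1}\\
H(z)&<\frac{\pi y}{12|z|^2}+\frac1{40|z|}&&(y\ge1/\pi),\label{H2}\\
H(z)&\le\frac{\pi}{6|z|}<\frac1{30}&&(|z|\ge20,\ y>0).\label{H3}
\end{alignat}

Fix $\delta:=1/100$. For $n=1,2$, let $\mathcal P_n$ be the polygonal path that joins
\begin{equation*}
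n+i\delta,\qquad n+i/\pi,\qquad20+i/\pi,\qquad20+20i,\qquad20i
\end{equation*}
and then continues to $-n+i\delta$ along the mirror image of these segments in the imaginary axis.

\begin{lemma}\label{paths}
We have $H<13/120$ on $\mathcal P_1$ and $H<1/30$ on $\mathcal P_2$.
\end{lemma}

\begin{proof}
The two constants are the values of $1/(12n^2)+1/(40n)$ at $n=1,2$. Apply \eqref{H1} on the first segment, \eqref{H2} on the second, and \eqref{H3} on the next two. Symmetry covers the rest.
\end{proof}

\section{Bounds for the residues $Q_{hk\sigma}(N)$}\label{sec-bounds}

\subsection{Expressing the residues as integrals}

\begin{prop}\label{contour}
Let $\mathcal P$ be a fixed polygonal path in $\HH$ from $n+i\delta$ to $-n+i\delta$.
\begin{enumerate}
\item If $n=1$ and $h/k$ is a fixed reduced fraction, then
\begin{equation*}
Q_{hk\sigma}(N)=\frac1{kN}\int_{\mathcal P}Q\left(\frac hk+\frac z{kN}\right)dz+O\bigl(e^{N/(60k)}\bigr).
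\end{equation*}
\item If $n=2$, then
\begin{equation*}
G_\sigma(N)=\frac1N\int_{\mathcal P}Q\left(\frac zN\right)dz+O\bigl(e^{N/60}\bigr).
\end{equation*}
\end{enumerate}
The implied constants depend only on $\sigma$ and $k$.
\end{prop}

\begin{proof}
In case (ii) put $h/k=0/1$. In both cases we will cross the real axis at two points
\begin{equation*}
\theta_\pm:=\frac hk\pm\frac n{kM_\pm}
\end{equation*}
whose reduced denominators are $M_\pm$, with $N<M_\pm\le N+2k$. Recall that the poles of $Q$ are the reduced fractions $a/b$ with $1\le b\le N$.

In case (i), choose $M_\pm\in(N,N+k]$ so that $A_\pm:=(hM_\pm\pm1)/k$ are integers. Then $\theta_\pm=A_\pm/M_\pm$, and these fractions are reduced because $kA_\pm-hM_\pm=\pm1$. A pole $a/b\ne h/k$ satisfies $|a/b-h/k|\ge1/(kN)$. So $h/k$ is the only pole between $\theta_-$ and $\theta_+$.

In case (ii), let $M_+=M_-=M$ be the odd one of $N+1$ and $N+2$, so that $\theta_\pm=\pm2/M$. The poles between these points are $0$ and $\pm1/b$ with $M/2<b\le N$. Since $Q$ has period $1$, they give exactly the terms of \eqref{group}, except that $b=(N+1)/2$ is missed when $N$ is odd. For this $b$, the only factor of $(q)_N$ that vanishes at $q=e(\pm1/b)$ is $1-q^b$, and by \eqref{cyc} the other factors have product $b^2$. The two missing residues thus have modulus $b^{-3}$ and go into the error term.

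Now integrate $Q$ along the following contour. Go vertically up from $\theta_+-i\infty$ to $\theta_++i\delta/(kN)$. Move horizontally to the start of the path $h/k+\mathcal P/(kN)$ and follow that path. Then move horizontally to $\theta_-+i\delta/(kN)$ and go vertically down to $\theta_--i\infty$. This contour meets $\R$ only at $\theta_\pm$, and $Q(x+iy)\to0$ uniformly in $x$ as $y\to-\infty$. So the integral is $2\pi i$ times the sum of the residues between $\theta_-$ and $\theta_+$.

The part $h/k+\mathcal P/(kN)$ gives the integral in the statement. By Lemma \ref{cross}, each vertical half-line contributes at most
\begin{equation*}
2^{2k}\int_{-\infty}^{\delta/(kN)}e^{\lambda y}\,dy=O\bigl(e^{\pi\delta N/(2k)}\bigr),
\end{equation*}
and $\pi\delta/2<1/60$. Write the points of the two horizontal pieces as $h/k+z/(kN)$. Then $z$ lies between $\pm nN/M_\pm+i\delta$ and $\pm n+i\delta$, so it tends to $\pm n+i\delta$ as $N\to\infty$. At these two points $H\le\pi\delta/12<1/60$ by \eqref{H1}. By Lemma \ref{limit} and the continuity of $H$, the horizontal pieces also contribute $O(e^{N/(60k)})$.
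\end{proof}

\subsection{Final bounds}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Use the paths $\mathcal P_1$ and $\mathcal P_2$ in Proposition \ref{contour}, and bound the integrands with Lemmas \ref{limit} and \ref{paths}. This gives, for each fixed $h/k$,
\begin{equation}\label{two}
Q_{hk\sigma}(N)=O\bigl(e^{13N/(120k)}\bigr),\qquad G_\sigma(N)=O\bigl(e^{N/30}\bigr).
\end{equation}
For large $N$ the sets $\farey_K$ and $\mathcal A(N)$ are disjoint. So by \eqref{total}, the left side of \eqref{maineq} equals
\begin{equation}\label{rest}
-p_N(-\sigma)-G_\sigma(N)-\sum_{0<h/k\in\farey_K}Q_{hk\sigma}(N).
\end{equation}
The first term does not depend on $N$ once $N\ge|\sigma|$. The last sum has a fixed number of terms, all with $k\ge2$. By \eqref{two}, the whole expression is $O(e^{13N/240})$.
\end{proof}

\begin{remark}
The same proof is uniform for $|\sigma|\le\Lambda N$ with $\Lambda$ fixed, which is the range treated in \cite[Sect.~3]{OS18}. In this range $\log|q^\sigma|$ is bounded in Lemma \ref{limit}, we still have $\lambda=\pi N^2/2+O(N)$, and $p_N(-\sigma)\le e^{O(\sqrt N)}$ by the classical bound for the partition function.
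\end{remark}

\section{The asymptotic behavior of $C_{01\ell}(N)$}\label{sec-asy}

\subsection{A path through the saddle-point}

Write $z_0=x_0c$ with $x_0$ real and $c=1+iv$. From the numerical values \eqref{z0} we need only
\begin{equation}\label{rough}
1<x_0<5/4,\qquad1/5<v<1/4,\qquad U>1/15.
\end{equation}
Note that $w_0=1-e(z_0)$. Euler's reflection formula $\li(w)+\li(1-w)=\pi^2/6-\log w\log(1-w)$ holds for nonreal $w$. Combined with \eqref{w0} and \eqref{z0}, it gives $\pi^2/6-\li(e(z_0))=2\pi iz_0\log w_0$. We also have
\begin{equation}\label{deriv}
\bigl(zp(z)\bigr)'=\log\bigl(1-e(z)\bigr).
\end{equation}
Evaluating $p$, then \eqref{deriv}, then the derivative of \eqref{deriv} at $z_0$, we find
\begin{equation}\label{saddle}
p(z_0)=\log w_0,\qquad p'(z_0)=0,\qquad z_0p''(z_0)=-2\pi i\,e(z_0)/w_0.
\end{equation}
In particular $H(z_0)=U$. Let $\mathcal S$ be the polygonal path joining
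\begin{equation*}
1+i\delta,\qquad c,\qquad20c,\qquad20+20i,\qquad20i.
\end{equation*}
Its second segment passes through $z_0$ in the direction $\omega=z_0$.

\begin{prop}\label{ray}
We have $H(z)<U$ for all $z\in\mathcal S$ other than $z_0$. Also $\Re(z_0^2p''(z_0))>0$.
\end{prop}

\begin{proof}
We begin with the segment $z=ct$, $1\le t\le20$. Put $g(t):=t\,(H(ct)-U)$. The factor $t$ removes the dilogarithm from the derivative, since by \eqref{deriv}
\begin{equation*}
g'(t)=-\log|1-e(ct)|-U.
\end{equation*}
Thus $g(x_0)=g'(x_0)=0$. Write $e(ct)=\rho e^{i\alpha}$ with $\rho=e^{-2\pi vt}<1$ and $\alpha=2\pi(t-1)$.
\begin{itemize}
\item For $1\le t\le5/4$ we have $0\le\alpha\le\pi/2$, and hence $\sin\alpha+v\cos\alpha\ge v(\sin\alpha+\cos\alpha)\ge v$. Therefore
\begin{equation*}
\frac d{dt}|1-e(ct)|^2=4\pi\rho\,(\sin\alpha+v\cos\alpha-v\rho)>0.
\end{equation*}
So $g''<0$ on this interval, and $g<0$ there except at $x_0$. In addition, $\Re(z_0^2p''(z_0))=-x_0g''(x_0)>0$.
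\item For $5/4\le t\le7/4$ we have $\cos\alpha\le0$, so $|1-e(ct)|>1$. Then $g'<0$ and $g$ stays negative.
\item For $t\ge7/4$ we have $y=vt>1/\pi$ and $|z|\ge t$. By \eqref{H2} and \eqref{rough},
\begin{equation*}
H(ct)<\frac1t\left(\frac{\pi v}{12}+\frac1{40}\right)<\frac47\left(\frac\pi{48}+\frac1{40}\right)<\frac1{15}<U.
\end{equation*}
\end{itemize}
The formula in \eqref{H1} shows that $H(1+iy)$ increases for $0<y\le1$. So $H\le H(c)<U$ on the first segment of $\mathcal S$. The last two segments are covered by \eqref{H3}.
\end{proof}

Let $\mathcal S^*$ be $\mathcal S$ continued to $-1+i\delta$ along its mirror image in the imaginary axis.

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
We have $H\le U$ on $\mathcal S^*$. So Proposition \ref{contour}(i) and Lemma \ref{limit} give
\begin{equation}\label{Uk}
Q_{hk\sigma}(N)=O\bigl(e^{(U/k+\varepsilon)N}\bigr)
\end{equation}
for each fixed $h/k$ and $\varepsilon>0$. Insert this into \eqref{rest}, along with the bound for $G_\sigma(N)$ in \eqref{two}, and note that $1/30<U/2$.
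\end{proof}

\begin{remark}\label{best}
Let $K\ge2$ and $\sigma=1$. Since $U/3<1/30$, the same estimates show that the left side of \eqref{maineq} is $-C_{121}(N)+O(e^{N/30})$. By \cite[Thm.~1.2]{OS20},
\begin{equation*}
C_{121}(N)=N^{-2}\Re\bigl[d\,w_0^{-N/2}\bigr]+O\bigl(N^{-3}e^{UN/2}\bigr)
\end{equation*}
for a number $d\ne0$ that depends only on the parity of $N$. As $w_0$ is not real, \eqref{maineq} fails in this case for every $W<U/2$.

The terms of \eqref{maineq} with $h=2$ or $h=k-2$ and $k>N/2$ have a sum with the larger exponent $0.03567\ldots$, by \cite[Thm.~1.5]{OS2}. Theorem \ref{sharp} shows that this sum cancels against other terms.
\end{remark}

\subsection{Approximating the product}

Let $B_j$ be the Bernoulli numbers, with $B_1=-1/2$, and let $\operatorname{Li}_s(w):=\sum_{r\ge1}w^r/r^s$. For $z\in\HH$ and $j\ge2$ put
\begin{equation*}
\phi(z):=\frac{\sqrt{-iz}}{\sqrt{1-e(z)}},\qquad
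\psi_j(z):=-\frac{B_j}{j!}(-2\pi iz)^{j-1}\operatorname{Li}_{2-j}(e(z)).
\end{equation*}
Both radicands have positive real part and we take principal roots. The next lemma is a classical computation with $q$-products; compare \cite[Ch.~II]{Zag07}.

\begin{lemma}\label{expand}
Let $m\ge1$ and $q=e(z/N)$. Uniformly for $z$ in compact subsets of $\HH$,
\begin{equation*}
\frac1{(q)_N}=\frac{\phi(z)}{\sqrt N}\exp\left(-Np(z)+\frac{\pi iz}{12N}+\sum_{j=2}^m\frac{\psi_j(z)}{N^{j-1}}+O\left(\frac1{N^m}\right)\right).
\end{equation*}
\end{lemma}

\begin{proof}
Dedekind's function $\eta(\tau)=e(\tau/24)\prod_{j\ge1}(1-e(j\tau))$ satisfies $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. Take $\tau=z/N$. Since $e(-N/z)$ is exponentially small, we get
\begin{equation}\label{eta}
\prod_{j\ge1}\frac1{1-q^j}=\sqrt{\frac{-iz}N}\exp\left(\frac{\pi iN}{12z}+\frac{\pi iz}{12N}+O\left(\frac1{N^m}\right)\right).
\end{equation}
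To remove the factors with $j>N$ we use
\begin{equation*}
\frac1{e^u-1}=\sum_{j=0}^m\frac{B_j}{j!}u^{j-1}+O(|u|^m),
\end{equation*}
which holds in any fixed sector $|\arg u|\le\beta<\pi/2$. For $|u|\le1$ this is the Laurent expansion, and for $|u|\ge1$ every term is $O(|u|^m)$. With $u=-2\pi irz/N$ it gives
\begin{align*}
\sum_{j>N}\log(1-q^j)&=-\sum_{r\ge1}\frac{e(rz)}{r(q^{-r}-1)}\\
&=\frac{N\li(e(z))}{2\pi iz}-\frac12\log\bigl(1-e(z)\bigr)+\sum_{j=2}^m\frac{\psi_j(z)}{N^{j-1}}+O\left(\frac1{N^m}\right),
\end{align*}
because $\sum_rr^{m-1}|e(rz)|$ is bounded. Exponentiate and multiply by \eqref{eta}.
\end{proof}

\subsection{Applying the saddle-point method}

\begin{proof}[\bf Proof of Theorem \ref{asy}]
Apply Proposition \ref{contour}(i) with $h/k=0/1$ and $\mathcal P=\mathcal S^*$. Since $Q(-\bar z)=\overline{Q(z)}$, the two halves of $\mathcal S^*$ give conjugate integrals. Summing over $\sigma$ as in \eqref{CQ}, we obtain
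\begin{equation}\label{Cint}
C_{01\ell}(N)=\frac2N\Re\int_{\mathcal S}\frac{q(q-1)^{\ell-1}}{(q)_N}\,dz+O\bigl(e^{N/60}\bigr)\qquad(q=e(z/N)).
\end{equation}
Define holomorphic functions $f_0,f_1,\dots$ on $\HH$ by the identity of formal power series in $X$
\begin{equation*}
\sum_{j\ge0}f_j(z)X^j=\phi(z)\,e(zX)\left(\frac{e(zX)-1}X\right)^{\ell-1}\exp\left(\frac{\pi izX}{12}+\sum_{j\ge2}\psi_j(z)X^{j-1}\right).
\end{equation*}
By Lemma \ref{expand}, the integrand in \eqref{Cint} equals
\begin{equation*}
N^{1/2-\ell}e^{-Np(z)}\left(\sum_{j=0}^m\frac{f_j(z)}{N^j}+O\left(\frac1{N^{m+1}}\right)\right)
\end{equation*}
uniformly on $\mathcal S$. As $|e^{-Np(z)}|\le|w_0|^{-N}$ on $\mathcal S$, this error contributes $O(|w_0|^{-N}/N^{\ell+m+3/2})$ to \eqref{Cint}. By \eqref{saddle} and Proposition \ref{ray}, Theorem \ref{sdle} applies to each $f_j$ with $\omega=z_0$ and $e^{-Np(z_0)}=w_0^{-N}$. Collecting powers of $N$ proves \eqref{asyeq} with
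\begin{equation}\label{coef}
c_{\ell,j}:=2\sum_{s=0}^ja_s(f_{j-s}).
\end{equation}
The additional terms in \eqref{avg} are $O(e^{13N/240})$ by \eqref{CQ} and \eqref{two}, so \eqref{avg} has the same expansion.

It remains to compute $c_{\ell,0}$. We have $f_0(z)=\phi(z)(2\pi iz)^{\ell-1}$, so \eqref{perron} and \eqref{saddle} give
\begin{equation*}
c_{\ell,0}=2z_0\,\phi(z_0)(2\pi iz_0)^{\ell-1}\left(\frac{z_0^2p''(z_0)}{2\pi}\right)^{-1/2},\qquad
\frac{z_0^2p''(z_0)}{2\pi}=\bigl(\phi(z_0)e^{\pi iz_0}\bigr)^2.
\end{equation*}
By \eqref{rough}, both $-iz_0$ and $1-e(z_0)$ lie in the open fourth quadrant, and therefore $|\arg\phi(z_0)|<\pi/4$. Also $\arg(-e^{\pi iz_0})=\pi(x_0-1)$ lies in $(0,\pi/4)$. So $-\phi(z_0)e^{\pi iz_0}$ has positive real part and is the principal square root. This gives $c_{\ell,0}=-2z_0e^{-\pi iz_0}(2\pi iz_0)^{\ell-1}$.
\end{proof}

\end{document}
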